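# Post-Newtonian parameters γ and β of multiscalar-tensor gravity for an arbitrary gravitating sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the post-Newtonian parameters γ and β outside a static sphere with arbitrary profiles of density, pressure and internal energy, in scalar-tensor gravity with any number of massive and massless fields and a general potential. The result has a closed form, in which the source enters only through its mass and one charge per field. For one field and a uniform source it reproduces the metric of Hohmann and Schärer. We show, however, that the large distance deviation of β from 1 which they reported is a contribution to the Keplerian mass, so that it cannot be bounded by measurements of β. If all fields are massive, we prove from the full nonlinear equations that the exterior of any static sphere approaches the Schwarzschild metric exponentially. If massless fields are also present, the massive ones do have two long-range effects. They shift β by a source-independent amount, and they make the Nordtvedt parameter depend on the structure of the body, in violation of the relation η = 4β − γ − 3.

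## I. Introduction

Scalar-tensor gravity (STG) is among the most studied alternatives to general relativity (GR). Models which originate from cosmology or from higher dimensions often contain several scalar fields, some of which obtain a mass from a potential. Such models are commonly confronted with Solar System data through the parameters γ and β of the parametrized post-Newtonian (PPN) formalism [1].

For any number of fields without a potential, these parameters were obtained by Damour and Esposito-Farèse [2]. With a potential they depend on the distance from the source. For one field and a point mass they are known in the Jordan and Einstein frames [3, 4], and recently also in the Palatini formulation [5]. For several fields with a potential, γ has been calculated for a point mass [6]. Inhomogeneous sources of a massive field have been treated at Newtonian order [7, 8].

The closest work to ours is that of Hohmann and Schärer [9], who included the self-energy of the source by solving the fourth order equations for one field and a homogeneous sphere. They found that β does not tend to 1 at large distances, and used this to strengthen the bounds on the scalar mass. They left open the case of several fields and that of a general density profile, which they expected to require numerical work. Alves, Toniato and Rodrigues [10] later objected to applying PPN bounds to distance-dependent parameters, and found no violation of the strong equivalence principle in massive Brans-Dicke theory. However, they count the scalar field as a fourth order quantity, which removes the self-energy responsible for the effect of Ref. [9].

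Here we solve both open cases together and determine what the self-energy does at large distances. Our main results are:

- the closed expression (21) for β, valid for any profile and any number of fields;
- the identification (27), (30) of the effect of Ref. [9] as a contribution to the mass;
- the long-range effects (23) and (34) of massive fields;
- the nonperturbative bounds (40) and (41).

We define the theory in Sec. II and expand its field equations in Sec. III. The solution and the PPN parameters follow in Sec. IV. The self-energy is the subject of Sec. V, and the nonlinear exterior field that of Sec. VI. We turn to observations in Sec. VII and conclude in Sec. VIII. Appendix A recovers the homogeneous sphere.

## II. Theory

This section fixes the class of theories. We give the action in section II A, the field equations in invariant form in section II B, and the constants which govern the post-Newtonian limit in section II C.

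### A. Action

We consider $N$ scalar fields $\Phi^A$ in an arbitrary conformal frame,

$$
S=\frac1{2\kappa^2}\int d^4x\sqrt{-g}\left\{\mathcal AR-\mathcal B_{AB}\,g^{\mu\nu}\partial_\mu\Phi^A\partial_\nu\Phi^B-2\kappa^2\mathcal U\right\}+S_m[\mathcal Cg_{\mu\nu},\chi], \tag{1}
$$

where $\mathcal A>0$, $\mathcal B_{AB}$, $\mathcal C>0$ and $\mathcal U$ are smooth functions of the scalar fields, and $\chi$ denotes matter.

### B. Invariants and field equations

The quantities

$$
\mathcal I_1=\frac{\mathcal C}{\mathcal A},\qquad \mathcal I_2=\frac{\mathcal U}{\mathcal A^2},\qquad \mathcal F_{AB}=\frac{2\mathcal A\mathcal B_{AB}+3\mathcal A_{,A}\mathcal A_{,B}}{4\mathcal A^2} \tag{2}
$$

do not depend on the frame [11]. To exclude ghosts we take $\mathcal F_{AB}$ positive definite, so that it is a Riemannian metric on field space. Let $\Phi_0$ be the asymptotic value of the fields and $I_1=\mathcal I_1(\Phi_0)$. We define

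$$
g^*_{\mu\nu}=I_1\mathcal Ag_{\mu\nu},\qquad \Omega^2=\frac{\mathcal I_1}{I_1},\qquad V=\frac{\kappa^2\mathcal I_2}{2I_1},\qquad G=\frac{\kappa^2I_1}{8\pi}. \tag{3}
$$

Matter then couples to the Jordan metric $g^{\mathfrak J}=\Omega^2g^*$. In terms of the Einstein metric $g^*$ the field equations read [2]

$$
R^*_{\mu\nu}=2\mathcal F_{AB}\partial_\mu\Phi^A\partial_\nu\Phi^B+2Vg^*_{\mu\nu}+8\pi G\left(T^*_{\mu\nu}-\tfrac12g^*_{\mu\nu}T^*\right), \tag{4a}
$$

$$
\Box^*\Phi^A+\Gamma^A_{BC}\,g^{*\mu\nu}\partial_\mu\Phi^B\partial_\nu\Phi^C=\mathcal F^{AB}\left[V_{,B}-4\pi G\,T^*(\ln\Omega)_{,B}\right]. \tag{4b}
$$

Here $\Gamma^A_{BC}$ is the Levi-Civita connection of $\mathcal F_{AB}$, and $T^{*\mu}{}_\nu=\Omega^4T^{\mathfrak J\mu}{}_\nu$.

### C. Theory parameters

For a stable flat background we require $V(\Phi_0)=0$ and $V\ge0$ near $\Phi_0$. We use Riemann normal coordinates $\varphi_a$ centered at $\Phi_0$, rotated such that the Hessian of $V$ is diagonal:

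$$
V=\frac12\sum_a m_a^2\varphi_a^2+\frac16\sum_{abc}\lambda_{abc}\varphi_a\varphi_b\varphi_c+\dots,\qquad
\ln\Omega=\sum_a\alpha_a\varphi_a+\frac12\sum_{ab}\beta_{ab}\varphi_a\varphi_b+\dots \tag{5}
$$

We write $a\in L$ if $m_a=0$ and $a\in H$ if $m_a>0$. Since $V\ge0$, the coefficient $\lambda_{abc}$ vanishes if all three indices lie in $L$.

For a single field we denote the constants by $m,\lambda,\alpha,\beta_0$. The parameters of Ref. [9] are then

$$
\frac1{2\omega+3}=\alpha^2,\qquad \sigma=2\beta_0+8\alpha^2,\qquad \mu=2\alpha\lambda. \tag{6}
$$

## III. Expanded field equations

We first write the exact equations for a static source in section III A, and then expand them in section III B. We use the exponential parametrization of the metric known from Refs. [2, 12], which removes all gradient terms from the sources.

### A. Static equations

Let

$$
g^*=-e^{-2w}dt^2+e^{2w}h_{ij}dx^idx^j, \tag{7}
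$$

for which $R^*_{00}=-e^{-4w}\triangle_hw$ and $R^*_{ij}=R_{ij}[h]-2w_{,i}w_{,j}-h_{ij}\triangle_hw$. The source is a perfect fluid with Jordan frame rest mass density $\rho\ge0$, pressure $p$ and energy density $\epsilon=\rho(1+\Pi)$. Equations (4) become

$$
\triangle_hw=e^{2w}\left[2V-4\pi G\Omega^4(\epsilon+3p)\right], \tag{8a}
$$

$$
\triangle_h\Phi^A+\Gamma^A_{BC}h^{ij}\Phi^B_{,i}\Phi^C_{,j}=e^{2w}\mathcal F^{AB}\left[V_{,B}+4\pi G\Omega^4(\epsilon-3p)(\ln\Omega)_{,B}\right], \tag{8b}
$$

$$
R_{ij}[h]=2w_{,i}w_{,j}+2\mathcal F_{AB}\Phi^A_{,i}\Phi^B_{,j}+4e^{2w}\left(V-4\pi G\Omega^4p\right)h_{ij}. \tag{8c}
$$

With $g^{\mathfrak J}_{00}=-e^{-2W}$, the condition of hydrostatic equilibrium is

$$
p_{,i}=(\epsilon+p)W_{,i},\qquad W=w-\ln\Omega. \tag{9}
$$

### B. Velocity orders

We count $\rho,\Pi,w,\varphi_a$ as $\mathcal O(2)$, the pressure as $\mathcal O(4)$, and the constants in (5) as $\mathcal O(0)$. As in Ref. [9], this presupposes that the nonlinear terms are small corrections, which excludes screened or spontaneously scalarized bodies. Section VI is free of this restriction.

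The right hand side of (8c) is $\mathcal O(4)$, so that we can choose coordinates with $h_{ij}=\delta_{ij}+\mathcal O(4)$. In normal coordinates we also have $\mathcal F_{ab}=\delta_{ab}+\mathcal O(4)$ and $\Gamma^a_{bc}=\mathcal O(2)$. Neglecting $\mathcal O(6)$, we are left with the flat space equations

$$
\triangle w=-4\pi\tau_0,\qquad(\triangle-m_a^2)\varphi_a=4\pi\tau_a. \tag{10}
$$

With $\tilde\rho=\rho\,(1+\Pi+2w+4\sum_b\alpha_b\varphi_b)$, their sources are

$$
\tau_0=G(\tilde\rho+3p)-\frac1{4\pi}\sum_am_a^2\varphi_a^2, \tag{11a}
$$

$$
\tau_a=G\alpha_a(\tilde\rho-3p)+G\rho\sum_b\beta_{ab}\varphi_b+\frac1{4\pi}\Big(2m_a^2w\varphi_a+\frac12\sum_{bc}\lambda_{abc}\varphi_b\varphi_c\Big). \tag{11b}
$$

Only the second order fields are needed in these sources, and so we can integrate the equations by a single iteration.

## IV. Spherical source with an arbitrary profile

We now let $\rho$, $p$ and $\Pi$ be bounded functions of the isotropic radius $r$ which vanish for $r>R$. We solve the second order equations in section IV A and the fourth order equations in section IV B. The PPN parameters are read off in section IV C, and their limits are discussed in section IV D.

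### A. Second order

With $s=|\mathbf x-\mathbf x'|$, the second order solution is

$$
w=GU,\qquad\varphi_a=-G\alpha_aY_a,\qquad U=\int\frac{\rho(\mathbf x')}{s}d^3x',\qquad Y_a=\int\frac{\rho(\mathbf x')e^{-m_as}}{s}d^3x'. \tag{12}
$$

For any spherically symmetric $\tau$, integration over the angles gives

$$
\int\frac{\tau(\mathbf x')e^{-ms}}{s}d^3x'=\frac{4\pi}{mr}\left[e^{-mr}\int_0^r\tau(t)\sinh(mt)\,t\,dt+\sinh(mr)\int_r^\infty\tau(t)e^{-mt}\,t\,dt\right], \tag{13}
$$

where $m=0$ is understood as a limit. Outside the source we thus have $U=M/r$ and $Y_a=MF_ae^{-m_ar}/r$, with

$$
M=\int\rho\,d^3x,\qquad F_a=\frac1M\int\rho\,j_a\,d^3x\ge1,\qquad j_a=\frac{\sinh(m_ar)}{m_ar}. \tag{14}
$$

The $F_a$ are the known Yukawa form factors [7].

### B. Fourth order

We insert (12) into (11) and define the constants

$$
\mathcal M=\int\tau_0\,d^3x,\qquad q_a=\int\tau_a\,d^3x\quad(a\in L),\qquad q_a=\int_{r\le R}\tau_aj_a\,d^3x\quad(a\in H). \tag{15}
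$$

These are explicit quadratures of the profiles. The integrals over all space converge, because each of their exterior terms contains a massive field. At leading order $\mathcal M=GM$ and $q_a=GM\alpha_aF_a$. Up to $\mathcal O(6)$, the sources for $r>R$ are therefore

$$
4\pi r^2\tau_0=-\sum_am_a^2q_a^2e^{-2m_ar},\qquad
4\pi r^2\tau_a=-2\mathcal Mm_a^2q_ae^{-m_ar}+\frac12\sum_{bc}\lambda_{abc}q_bq_ce^{-(m_b+m_c)r}. \tag{16}
$$

Every term has the same form, and so one family of functions $K_{m,k}(r)$, satisfying $K''-m^2K=e^{-kr}/r$, suffices. Let $E_1(z)=-\mathrm{Ei}(-z)$ denote the exponential integral. For $m>0$, the region $t>R$ in (13) yields

$$
\begin{aligned}
K_{m,k}&=-\frac1m\left[e^{-mr}\int_R^r\frac{\sinh(mt)\,e^{-kt}}{t}dt+\sinh(mr)E_1\big((m+k)r\big)\right]\\
&=-\frac{e^{mr}}{2m}E_1\big((m+k)r\big)-\frac{e^{-mr}}{2m}\Big[\mathrm{Ei}\big((m-k)r\big)-\mathrm{Ei}\big((m-k)R\big)-E_1\big((m+k)R\big)\Big].
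\end{aligned} \tag{17a}
$$

For $k=m$ the difference of the two functions Ei is replaced by $\ln(r/R)$. For $m=0$ the total charge is already contained in (15), and what remains of (13) is

$$
K_{0,k}=\frac{e^{-kr}}k-rE_1(kr). \tag{17b}
$$

The complete exterior solution is then

$$
rw=\mathcal M+\sum_{a\in H}m_a^2q_a^2K_{0,2m_a}, \tag{18a}
$$

$$
r\varphi_a=-q_ae^{-m_ar}-2\mathcal Mm_a^2q_aK_{m_a,m_a}+\frac12\sum_{bc}\lambda_{abc}q_bq_cK_{m_a,m_b+m_c}. \tag{18b}
$$

Terms with $K_{0,0}$ have vanishing coefficients and are omitted. The interior profiles enter only through the $N+1$ numbers (15).

### C. PPN parameters

We define γ and β with respect to the constants which appear in the exterior field,

$$
g^{\mathfrak J}_{00}=-1+2U_{\rm eff}-2\beta U_{\rm eff}^2,\qquad g^{\mathfrak J}_{ij}=(1+2\gamma U_{\rm eff})\delta_{ij},\qquad U_{\rm eff}=\frac{\mathcal M}{r}(1+y), \tag{19}
$$

where $y=\sum_a\alpha_az_ae^{-m_ar}$ and $z_a=q_a/\mathcal M$. The different convention of Ref. [9] is treated in section V B.

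From $g^{\mathfrak J}_{ij}=\Omega^2e^{2w}\delta_{ij}+\mathcal O(4)$ we obtain

$$
\gamma(r)=\frac{1-y}{1+y}. \tag{20}
$$

Expanding $g^{\mathfrak J}_{00}=-e^{-2W}$ gives $\beta-1=(U_{\rm eff}-W)/U_{\rm eff}^2$. With (5), (9) and (18) we find

$$
\boxed{\begin{aligned}
\beta(r)=1+\frac1{(1+y)^2}\Big\{&\frac12\sum_{ab}\beta_{ab}z_az_be^{-(m_a+m_b)r}-r\sum_{a\in H}m_a^2z_a\big(z_aK_{0,2m_a}+2\alpha_aK_{m_a,m_a}\big)\\
&+\frac r2\sum_{abc}\lambda_{abc}\alpha_az_bz_cK_{m_a,m_b+m_c}\Big\}.
\end{aligned}} \tag{21}
$$

In (20) and (21) it suffices to use $z_a=\alpha_aF_a$. Both parameters are thus independent of the pressure and the internal energy, and they depend on the density only through the form factors.

Note that a fourth order redefinition of $q_a$, $a\in H$, would move a Yukawa term between $U_{\rm eff}$ and $\beta U_{\rm eff}^2$. We have fixed this freedom by (15). It affects neither the metric nor the limit $r\to\infty$.

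### D. Limiting cases

For $F_a=1$, equation (20) is the point mass result of Ref. [6]. For $V=0$, equations (20) and (21) reduce to the constants of Ref. [2].

For $r\to\infty$, all $K_{m,k}$ with $k>0$ decay exponentially, whereas (17a) gives $rK_{m,0}\to-1/m^2$. With $\alpha_L^2=\sum_{a\in L}\alpha_a^2$ we obtain

$$
\gamma_\infty=\frac{1-\alpha_L^2}{1+\alpha_L^2}, \tag{22}
$$

$$
\beta_\infty=1+\frac1{2(1+\alpha_L^2)^2}\sum_{a,b\in L}\alpha_a\alpha_b\Big(\beta_{ab}-\sum_{c\in H}\frac{\lambda_{abc}\alpha_c}{m_c^2}\Big). \tag{23}
$$

These limits are the same for every source. They equal 1 if no massless field couples to matter at linear order.

The last term in (23) is a long-range effect of the massive fields. Far from the source these follow the valley $\varphi_c=-\sum_{a,b\in L}\lambda_{abc}\varphi_a\varphi_b/(2m_c^2)$ of the potential, as one expects from integrating out a heavy field. They therefore decay as $r^{-2}$ instead of exponentially.

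## V. Gravitational self-energy

For a single massive field, (23) gives $\beta_\infty=1$, in apparent conflict with Ref. [9]. To resolve this we evaluate the mass in section V A and translate our result to the convention of that article in section V B. In section V C we determine when the self-energy affects free fall.

### A. Mass

We abbreviate $\langle f\rangle=\iint\rho(\mathbf x)\rho(\mathbf x')f(s)\,d^3x\,d^3x'$. A partial fraction decomposition in Fourier space shows that, unless both masses vanish,

$$
\int Y_aY_b\,d^3x=4\pi\langle D_{ab}\rangle,\qquad D_{ab}=\frac{e^{-m_as}-e^{-m_bs}}{(m_b^2-m_a^2)s}, \tag{24}
$$

with $D_{ab}=e^{-m_as}/(2m_a)$ for equal masses. Integrating (11a) now gives

$$
\frac{\mathcal M}G=M+\int(\rho\Pi+3p)\,d^3x+G\Big\langle\frac2s-\sum_a\alpha_a^2e^{-m_as}\Big(\frac4s+\frac{m_a}2\Big)\Big\rangle. \tag{25}
$$

The Newtonian pair potential is $-Gu(s)$, with $u=(1+\sum_a\alpha_a^2e^{-m_as})/s$. We contract the leading order of (9) with $x^i$, integrate, and symmetrize in $\mathbf x$ and $\mathbf x'$. This yields the virial identity

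$$
3\int p\,d^3x=-\frac G2\Big\langle s\frac{du}{ds}\Big\rangle=\frac G2\Big\langle u+\sum_a\alpha_a^2m_ae^{-m_as}\Big\rangle. \tag{26}
$$

The conserved rest mass is

$$
M_0=\int\rho\,\Omega^3e^{3w}d^3x=M+3G\Big\langle\frac1s\Big(1-\sum_a\alpha_a^2e^{-m_as}\Big)\Big\rangle .
$$

When $M$ and $p$ are eliminated from (25), the terms proportional to $m_a$ cancel, and we find

$$
\frac{\mathcal M}G=M_0+\int\rho\Pi\,d^3x-\frac G2\langle u\rangle. \tag{27}
$$

Hence $\mathcal M/G$ is the total energy of the body. The Yukawa binding energy contributes to it with the same weight as any other form of energy.

### B. Relation to the earlier definition of β

In Ref. [9] the metric is expanded in $G_{\rm eff}U$, where $G_{\rm eff}=G(1+\sum_a\alpha_a^2F_ae^{-m_ar})$ outside the source. A function $\hat\beta(r)$ is defined by writing the fourth order part of $g^{\mathfrak J}_{00}$ as

$$
-2\hat\beta G_{\rm eff}^2U^2+2G_{\rm eff}^2(1+3\gamma-2\hat\beta)\Phi_2+G_{\rm eff}(2\Phi_3+6\gamma\Phi_4). \tag{28}
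$$

For $r>R$ the PPN potentials are $\Phi_2=\langle1/s\rangle/r$, $\Phi_3=r^{-1}\int\rho\Pi\,d^3x$ and $\Phi_4=r^{-1}\int p\,d^3x$. Comparing with (19) extends this function to arbitrary profiles and any $N$:

$$
\hat\beta=\frac{\beta G_{\rm eff}^2U^2-(U_{\rm eff}-G_{\rm eff}U)+(1+3\gamma)G_{\rm eff}^2\Phi_2+G_{\rm eff}(\Phi_3+3\gamma\Phi_4)}{G_{\rm eff}^2(U^2+2\Phi_2)}. \tag{29}
$$

Appendix A verifies that this reproduces all eleven coefficients of Ref. [9].

Now let all fields be massive. For $r\to\infty$ only the terms of order $1/r$ survive in (29), and (25) gives

$$
\hat\beta_\infty=1+\sum_a\alpha_a^2\,\frac{\big\langle e^{-m_as}(2/s+m_a/4)\big\rangle}{\langle1/s\rangle}. \tag{30}
$$

At the same distances, (18) shows that up to exponentially small terms

$$
g^{\mathfrak J}_{00}=-1+\frac{2\mathcal M}{r}-\frac{2\mathcal M^2}{r^2},\qquad g^{\mathfrak J}_{ij}=\Big(1+\frac{2\mathcal M}{r}\Big)\delta_{ij},
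$$

which is the metric of GR.

The two statements are compatible because $\hat\beta$ multiplies both $U^2\sim r^{-2}$ and $\Phi_2\sim r^{-1}$ in (28). Its limit is fixed by the second term, and so it records how $\mathcal M$ differs from the coordinate integral $GM$. Orbits determine $\mathcal M$ and give no separate access to $M$, while a measurement of β probes the coefficient of $\mathcal M^2/r^2$. The metric of Ref. [9] is therefore correct, but (30) is not the quantity which these measurements constrain.

### C. Nordtvedt effect

It remains to ask whether the self-energy changes the way in which a body falls [13]. We use the surface integral method [14]. Define

$$
t_{ij}=w_{,i}w_{,j}+\sum_a\varphi_{a,i}\varphi_{a,j}-\delta_{ij}\Big[\frac12|\nabla w|^2+\frac12\sum_a|\nabla\varphi_a|^2+e^{2w}\big(V-4\pi G\Omega^4p\big)\Big]. \tag{31}
$$

We take the divergence and eliminate $p_{,i}$ with (9). The coefficients of $w_{,i}$ and $\varphi_{a,i}$ are then the flat space forms of (8a) and (8b), which hold up to $\mathcal O(6)$. Hence $t_{ij,j}=\mathcal O(8)$, and the flux of $t_{ij}$ through a sphere around a body in equilibrium vanishes at post-Newtonian order.

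Let a distant source produce the gradients $\mathbf g$ of $w$ and $\mathbf b_a$ of $\varphi_a$, $a\in L$, at the position of the body. As usual for the Nordtvedt effect, we work to linear order in the external fields, neglect tides and orbital velocities, and assume that the body stays in equilibrium in its rest frame. The acceleration $\mathbf a$ of this frame adds $-\mathbf a\cdot\mathbf x$ to $w$.

We choose a sphere which is small compared with the distance to the source, but satisfies $r-R\gg1/m_c$ for all $c\in H$. There the massive fields reduce to their fourth order tails, which contribute only $\mathcal O(8)$ to (31). Up to constants, the other fields are

$$
w=\frac{\mathcal M}{r}+(\mathbf g-\mathbf a)\cdot\mathbf x,\qquad \varphi_a=-\frac{q_a}{r}+\mathbf b_a\cdot\mathbf x .
$$

Multipoles induced in the body do not contribute to the flux at linear order. A field $c/r+\mathbf b\cdot\mathbf x$ contributes $-4\pi c\,\mathbf b$, and so the vanishing of the flux implies

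$$
\mathbf a=\mathbf g-\sum_{a\in L}z_a\mathbf b_a. \tag{32}
$$

If all fields are massive, then $\mathbf a=\mathbf g$. There is no Nordtvedt effect beyond the range of the fields, even though the Yukawa self-energy has been retained.

If massless fields are present, we need their charges. We integrate $\tau_a-\alpha_a\tau_0$ for $a\in L$ and use (24) and (26), which gives

$$
z_a=\alpha_a-\frac GM\Big\langle\alpha_a\Big(u+\frac12\sum_b\alpha_b^2m_be^{-m_bs}\Big)+\sum_b\beta_{ab}\alpha_b\frac{e^{-m_bs}}s-\frac12\sum_{bc}\lambda_{abc}\alpha_b\alpha_cD_{bc}\Big\rangle. \tag{33}
$$

For a weakly gravitating distant source we have $\mathbf b_a=-\alpha_a\mathbf g$. The Nordtvedt parameter η is defined by $\mathbf a=(1+\alpha_L^2)(1+\eta E_g/M)\,\mathbf g$, where $E_g=-\frac12G(1+\alpha_L^2)\langle1/s\rangle$. We insert (33) into (32) and separate the terms proportional to $1/s$, using $D_{bc}=(1-e^{-m_cs})/(m_c^2s)$ for $b\in L$ and $c\in H$. These terms combine into (22) and (23), so that

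$$
\boxed{\eta=4\beta_\infty-\gamma_\infty-3+\frac2{(1+\alpha_L^2)^2}\frac{\langle\xi\rangle}{\langle1/s\rangle},} \tag{34}
$$

with the short-range kernel

$$
\xi=\sum_{c\in H}\alpha_c\frac{e^{-m_cs}}s\Big[\alpha_L^2\alpha_c\Big(1+\frac{m_cs}2\Big)+\sum_{a\in L}\alpha_a\beta_{ac}+\sum_{a,b\in L}\frac{\lambda_{abc}\alpha_a\alpha_b}{m_c^2}\Big]-\frac12\sum_{a\in L}\sum_{b,c\in H}\lambda_{abc}\alpha_a\alpha_b\alpha_cD_{bc}. \tag{35}
$$

The last term of (34) depends on the size and profile of the falling body, but not on its distance from the source. It thus differs from the Yukawa-suppressed effect known for a single massive field [15].

As an example, take a flat field space with $\ln\Omega=\alpha_1\varphi_1+\alpha_2\varphi_2$ and $V=m^2\varphi_2^2/2$. Then $\beta_\infty=1$, and

$$
\eta=(1-\gamma_\infty)\left[1+\frac{\alpha_2^2}{1+\alpha_1^2}\,\frac{\langle e^{-ms}(1/s+m/2)\rangle}{\langle1/s\rangle}\right]. \tag{36}
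$$

The ratio of the brackets decreases from 1 for $mR\to0$ to 0 for $mR\to\infty$. A dependence on the body would remain even if $E_g$ were replaced by the full binding energy $-G\langle u\rangle/2$, because of the term $m/2$.

## VI. Exterior field beyond the post-Newtonian approximation

One may wonder whether purely massive theories have a long-range effect at higher orders, or for compact sources. We now exclude this. The assumptions are stated in section VI A and the bounds are proved in section VI B.

### A. Assumptions

Let $d(\Phi)$ be the distance from $\Phi_0$ in the metric $\mathcal F$. We assume that $d^2$ is smooth on the field values taken for $r\ge R$, and that on these values

$$
V\ge\tfrac12m_0^2d^2,\qquad\mathcal F^{AB}\big(\tfrac12d^2\big)_{,A}V_{,B}\ge2cV,\qquad\mathrm{Hess}\big(\tfrac12d^2\big)\ge c\,\mathcal F \tag{37}
$$

for some constants $m_0,c>0$.

For a flat field space and a quadratic potential plus a nonnegative quartic form, (37) holds globally with $c=1$ and $m_0=\min m_a$. In any theory with $L=\emptyset$, the expansion (5) shows that it holds near $\Phi_0$, with constants arbitrarily close to these values. It then applies to every solution with $\Phi\to\Phi_0$, provided that $R$ is chosen large enough.

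In this section $r$ denotes the areal radius,

$$
g^*=-fe^{2\delta}dt^2+\frac{dr^2}f+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad f=1-\frac{2\mathfrak m(r)}r. \tag{38}
$$

We consider an exact solution without matter or horizons in $r\ge R$, such that $\Phi\to\Phi_0$, $\delta\to0$ and $\mathfrak m\to\mathcal M<\infty$ at infinity. We also assume $\mathfrak m(R)\ge0$, which holds for any regular interior with $\epsilon\ge0$ and $V\ge0$.

### B. Exponential bounds

Let a prime denote $d/dr$ and $|\cdot|$ the norm defined by $\mathcal F$. Equation (4a) gives

$$
\mathfrak m'=r^2\mathcal E,\qquad\mathcal E=\tfrac12f|\Phi'|^2+V,\qquad\delta'=r|\Phi'|^2. \tag{39}
$$

Thus $\mathfrak m$ and $\delta$ are nondecreasing, and $0<f\le1$. We estimate the mass $X(r)=\mathcal M-\mathfrak m(r)$ outside the radius $r$. To this end we combine an identity familiar from no-hair theorems [16] with an energy decay argument of the kind used in elasticity [17].

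The chain rule, (4b) and (37) imply

$$
\Box^*\big(\tfrac12d^2\big)=f\,\mathrm{Hess}\big(\tfrac12d^2\big)(\Phi',\Phi')+\mathcal F^{AB}\big(\tfrac12d^2\big)_{,A}V_{,B}\ge2c\,\mathcal E .
$$

In terms of $J=-r^2f\,(d^2/2)'$ this reads $(e^\delta J)'\le-2c\,e^\delta\mathfrak m'$. If $J$ were negative at some radius, it would stay negative, and $d^2$ would increase from there on. This contradicts $d\to0$, and so $J\ge0$. Integrating to infinity and using the monotonicity of $\delta$, we obtain

$$
J(r)\ge2c\,e^{-\delta(r)}\int_r^\infty e^\delta\mathfrak m'\,dt\ge2cX(r).
$$

On the other hand,

$$
m_0\sqrt f\,d\,|\Phi'|\le\tfrac12f|\Phi'|^2+\tfrac12m_0^2d^2\le\mathcal E ,
$$

so that $J\le r^2f\,d\,|\Phi'|\le-X'/m_0$. Together these estimates give $X'\le-2cm_0X$, and hence

$$
\boxed{0\le X(r)\le X(R)\,e^{-2cm_0(r-R)}\le\mathcal M\,e^{-2cm_0(r-R)}.} \tag{40}
$$

Now let $r>2\mathcal M$ and $f_S=1-2\mathcal M/r$, so that $f(t)\ge f_S(r)$ for $t\ge r$. We integrate the inequalities $\delta'\le2\mathfrak m'/(rf)$ and $|(d^2)'|\le2\mathfrak m'/(m_0r^2\sqrt f)$ from $r$ to infinity, and find

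$$
f-f_S=\frac{2X}r,\qquad0\le-\delta\le\frac{2X}{r-2\mathcal M},\qquad d^2\le\frac{2X}{m_0r^2\sqrt{f_S}}. \tag{41}
$$

The bounds (40) and (41) do not involve the matter coupling or the equation of state, and they do not require weak fields.

The derivatives decay as well. By (4b), the covariant radial derivative of $P=r^2fe^\delta\Phi'$ equals $r^2e^\delta\,\mathrm{grad}\,V$, whose norm is $O(r^2d)$. Since $\int_r^\infty t^2f|\Phi'|^2dt\le2X$ decays exponentially, $P$ tends to zero along a sequence of radii. Integrating inwards shows that $\Phi'$ decays exponentially. By (4b) and (39), so do $\Phi''$ and the first two derivatives of $X$ and $\delta$.

Finally, $\Omega=1+O(d)$. The Jordan metric and its first two derivatives therefore differ from those of the Schwarzschild metric of mass $\mathcal M$ by exponentially small terms. In particular, every coefficient of its expansion in $1/r$ has the GR value, including those which define γ and β.

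## VII. Comparison to observations

Since β depends on $r$, it cannot simply be inserted into formulas derived for constant PPN parameters [10]. We therefore calculate the periastron advance $\Delta\varpi$ of a nearly circular orbit directly, returning to isotropic coordinates.

A test particle with specific energy $E$ and angular momentum $\ell$ obeys $E^2=B+C(r^2p_r^2+\ell^2)$, where $B=e^{-2W}$ and $C=e^{-4w}/r^2$. We use this expression as a Hamiltonian. Circular orbits have $\ell^2=-B'/C'$, and the squared ratio of the radial and azimuthal frequencies is

$$
\frac{r^2(B''+\ell^2C'')}{2C\ell^2}=(1+2rw')\Big(3+4rw'-2rW'+\frac{rW''}{W'}\Big)-2r(rw')'.
$$

At post-Newtonian order this becomes

$$
\Big(1+\frac{\Delta\varpi}{2\pi}\Big)^{-2}=1-\frac{8\mathcal M}r-2rW'+\Big(1-\frac{2\mathcal M}r\Big)\frac{r\triangle W}{W'}, \tag{42}
$$

with $W$ given by (9) and (18). For $L=\emptyset$ and small couplings the leading terms are

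$$
\Delta\varpi=\frac{6\pi\mathcal M}r+\pi\sum_a\alpha_a^2F_a(m_ar)^2e^{-m_ar}. \tag{43}
$$

We draw the following consequences.

- **Planetary orbits.** The scalar terms in (43) are the familiar fifth force precession [18]. They are all nonnegative and $F_a\ge1$, so that upper bounds derived for a point mass and one field remain valid for any solar profile and any number of massive fields. There is no term corresponding to (30).

- **Bounds from the large distance limit.** Consider one field with $V=m^2\varphi^2/2$, $\omega=0$ and $mR_\odot=100$. For a homogeneous Sun, $\hat\beta_\infty-1\approx2\cdot10^{-4}$, far outside the ephemeris region $\beta-1\le2.7\cdot10^{-5}$ used in Ref. [9]. Yet the exact bounds (40) and (41) show that the scalar field of the Sun satisfies $|\varphi|<e^{-5900}$ for $r>60R_\odot$, and hence along all planetary orbits. Exclusions which rest on $\hat\beta_\infty\ne1$ do not follow from these data. Such a field has a range of about 7000 km and must be tested at shorter distances.

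- **Lunar laser ranging.** By (32), a purely massive theory has no Nordtvedt effect when the Sun lies far beyond the range of the fields. If a massless field is also present, the experiment measures the difference of $\eta E_g/M$ between the Earth and the Moon, with η evaluated from (34) for each body. This is in general not a measurement of $4\beta-\gamma-3$.

We do not claim new numerical limits, which would require a fit of the data to these expressions.

## VIII. Conclusion

We have obtained the post-Newtonian exterior metric and the parameters γ and β of STG for an arbitrary static sphere, any number of scalar fields and a general potential. The interior enters only through the quadratures (15), and no numerical solution of the field equations is needed.

This also settles the role of the modified self-energy found in Ref. [9]. If all fields are massive, its only long-range effect is its contribution to the mass, and the exterior approaches the Schwarzschild metric exponentially even in the nonlinear theory. If a massless field couples to matter, the Yukawa self-energy becomes observable at any distance through the Nordtvedt parameter (34), while $\beta_\infty$ remains independent of the source.

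We have not treated rotating sources or derivative couplings. Our nonperturbative result is further restricted to theories without massless fields, and its extension to the mixed case remains open.

## Appendix A: Coefficients for the homogeneous sphere

We consider one field and constant $\rho$, $p_0$ and $\Pi_0$. Equations (18), (25) and (29) do not use hydrostatic equilibrium, and so they apply to this source. Let $x=mR$, $b=(1+x)e^{-x}$ and

$$
c_1=x\cosh x-\sinh x,\qquad c_2=\frac{\sinh2x}4-\frac x2,\qquad c_3=\frac{\mathrm{Shi}(3x)-3\,\mathrm{Shi}(x)}4,
$$

where Shi is the hyperbolic sine integral. Then $F=3c_1/x^3$, and inside the source

$$
U=\frac{M(3R^2-r^2)}{2R^3},\qquad Y=\frac{3M}{m^2R^3}\Big(1-b\,\frac{\sinh mr}{mr}\Big).
$$

It follows that

$$
\Big\langle\frac1s\Big\rangle=\frac{6M^2}{5R},\qquad\Big\langle\frac{e^{-ms}}s\Big\rangle=\frac{3M^2}{2Rx^5}\left[2x^3-3x^2+3-3(1+x)^2e^{-2x}\right].
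$$

Using $\langle e^{-ms}\rangle=-\partial_m\langle e^{-ms}/s\rangle$ in (30), we recover the limit given in Ref. [9],

$$
\hat\beta_\infty=1+\frac{5\alpha^2}{16x^5}\left[39+x^2(20x-33)-3(1+x)(13+13x+2x^2)e^{-2x}\right]. \tag{A1}
$$

The charge (15) is

$$
q=G\alpha F\big(M+M\Pi_0-4\pi p_0R^3\big)+\frac{G^2M^2\alpha}{m^5R^6}\,Q,
$$

where

$$
\begin{aligned}
Q={}&3b\Big[\Big(\frac{x^2}2-\frac18\Big)\sinh2x+\frac x4\cosh2x-\frac{4x^3}3\Big]-9(4\alpha^2+\beta_0)(c_1-bc_2)\\
&+\frac{9\alpha\lambda}{2m^2}(c_1-2bc_2+b^2c_3).
\end{aligned} \tag{A2}
$$

The three contributions arise from the terms in (11b) proportional to $w$, $\rho\varphi$ and $\varphi^2$, respectively.

In (29) the terms with $p_0$ and $\Pi_0$ cancel. The denominator is proportional to $(1+y)^2[r^{-2}+12/(5Rr)]$, and the numerator is the sum of the following terms.

| Label in Ref. [9] | Function of $r$ | Coefficient |
|---|---|---|
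| $C^{E1}_\beta$ | $1/r$ | $12\hat\beta_\infty/(5R)$ |
| $C^{E2}_\beta$ | $1/r^2$ | $1$ |
| $C^{E3}_\beta$ | $e^{-mr}/r$ | see (A3) |
| $C^{E4}_\beta$ | $e^{-mr}/r^2$ | $2\alpha^2F$ |
| $C^{E5}_\beta$ | $e^{-2mr}/r$ | $-\alpha^2F^2[m/2+12\alpha^2/(5R)]$ |
| $C^{E6}_\beta$ | $e^{-2mr}/r^2$ | $\alpha^2F^2(\alpha^2+\beta_0/2)$ |
| $C^{E7}_\beta=-C^{E9}_\beta$ | $[e^{-mr}\mathrm{Ei}(-mr)-e^{mr}\mathrm{Ei}(-3mr)]/r$ | $-\alpha^3\lambda F^2/(4m)$ |
| $C^{E10}_\beta$ | $\mathrm{Ei}(-2mr)$ | $-m^2\alpha^2F^2$ |
| $C^{E11}_\beta=-C^{E8}_\beta$ | $[e^{-mr}\ln(r/R)-e^{mr}\mathrm{Ei}(-2mr)]/r$ | $m\alpha^2F$ |

The remaining coefficient is

$$
C^{E3}_\beta=-\frac{\alpha^2Q}{m^5R^6}+\alpha^2F\Big[\frac{12}{5R}+m\,\mathrm{Ei}(-2x)\Big]+\frac{\alpha^3\lambda F^2}{4m}\big[\mathrm{Ei}(-x)-\mathrm{Ei}(-3x)\big]. \tag{A3}
$$

With (6) and $2\,\mathrm{Shi}(x)=\mathrm{Ei}(x)-\mathrm{Ei}(-x)$, these agree with the coefficients in Appendix A 3 of Ref. [9].
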